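\documentclass[reqno, 11pt, a4paper, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{notation}[teo]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Local phases and log-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, from classical estimates alone, of Walsh's theorem that
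the averaged Fourier uniformity conjecture holds for intervals of length at
least $\exp(C (\log X)^{1/2} (\log \log X)^{1/2})$.
\end{abstract}

\section{Introduction}

This note contains a simpler proof of the following theorem of Walsh \cite{W2}.

\begin{teo}
\label{main}
For all $0<\rho<1$ and $\eta>0$ there is a constant $C>0$ with the following
property. Suppose that $X\ge 3$, that
\begin{equation}
\label{range}
\exp\big(C(\log X)^{1/2}(\log\log X)^{1/2}\big)\le H\le X^{1/2},
\end{equation}
and that $g$ is a complex-valued multiplicative function with $|g|\le 1$ and
\begin{equation}
\label{hyp}
\int_X^{2X}\sup_\alpha\Big|\sum_{x\le n\le x+H}g(n)e(\alpha n)\Big|\,dx\ge\eta HX.
\end{equation}
Then $\Di(g;CX^2/H^{2-\rho},C)\le C$.
\end{teo}

The conclusion is phrased in terms of the distance of Granville and
Soundararajan \cite{GS},
$$\Di(g;T,Q)^2=\inf_{t,\chi}\sum_{p\le T}\frac{1-\operatorname{Re}(g(p)p^{it}\chi(p))}{p},$$
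where $|t|\le T$ and $\chi$ is a Dirichlet character to a modulus not exceeding $Q$.

Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT} were the first to reach
$H=X^{\eps}$, a range for which a simpler argument was found in \cite{W1}. The
length $\exp((\log X)^{5/8+\eps})$ was attained in \cite{MRTTZ}. Since Theorem
\ref{main} appeared, Walsh \cite{W3} has reached large powers of $\log X$ under
GRH and Pilatte \cite{P} has treated $H=\exp((\log X)^{2/5+\eps})$
unconditionally, in both cases by more elaborate methods. We do not improve on
these ranges.

We keep the two-step plan of \cite{MRT}. One first shows that, for many $x$,
the frequency $\alpha_x$ responsible for \eqref{hyp} is close to $b/q+T/x$,
with $b/q$ and $T$ fixed. One then shows that a non-pretentious function can
only rarely correlate with such phases. For the first step we return to the
idea of \cite{W1}, which is to lift the frequencies from the scale $X$ to the
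scales $XP,XP^2,\ldots$, where $P$ is a small power of $H$, until after about
$\log X/\log P$ steps a single frequency governs many of the original ones. In
\cite{W1} one frequency is kept for each interval, and the density of relations
among the frequencies is roughly squared at every step. This is too costly when
$H$ is small. It is circumvented in \cite{W2} by working with paths of
relations to large moduli, and in \cite{W3,P} by means of structure theorems
for lifts through a single prime.

Our observation is that this loss disappears if one keeps many frequencies,
with weights. We encode the frequencies as a function $f_0(x,\alpha)$ and lift
it with the operator $Uf(x,\alpha)=\E_p f(x/p,p\alpha)$, the average being over
the primes in $(P,2P]$. In Section \ref{lifts} we show that nearly all of the
off-diagonal part of $\|Uf\|_2^2$ comes from a few short arcs above each $x$.
The tool is the rigidity of four-cycles found in \cite[Section 2]{W1}.

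In Section \ref{convex} we let $f_{j+1}$ be the restriction of $Uf_j$ to these
arcs. As $U$ commutes with its adjoint apart from diagonal terms, we have, up
to a negligible error,
$$\|f_{j+1}\|_2\ge\|U^*f_j\|_2\ge\|f_j\|_2^2/\|f_{j-1}\|_2.$$
So the ratio of consecutive norms does not deteriorate, just as for the powers
of a normal operator. This is the new ingredient of the proof. Section
\ref{global} then obtains $b/q$ and $T$ from one application of the pigeonhole
principle, in a cruder version of the closing arguments of \cite{W1,W2}.

Section \ref{major} deals with the second step, which \cite{W2} imports from
\cite{MR2,MRTTZ}; see also the appendix of \cite{P}. We give a direct proof and
claim no novelty for its ideas. The use of a small prime to isolate a few
exceptional frequencies, and of two large primes to bound their contribution
pointwise, is from \cite{MR,MR2}. The way we estimate the resulting triple
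product follows the proof of Hal\'asz's theorem in \cite{GHS}. The two steps are
put together in Section \ref{end}.

In comparison with \cite{W2}, there are no large moduli or auxiliary primes to
build them, no paths or pyramids, no regular subsets and no counts of nearby
products of primes. The Matom\"aki--Radziwi\l\l\ theorem is not assumed either.
Besides the estimates of Chebyshev and Mertens, we only quote the three textbook
facts stated at the start of Section \ref{major}.

\begin{notation}
Both $A\lesssim B$ and $A=O(B)$ mean that $|A|$ is at most a constant times $B$,
and $A\sim B$ stands for $A\lesssim B\lesssim A$. Constants are absolute unless
a subscript or a remark says otherwise. We put $e(x)=e^{2\pi ix}$ and
$\T=\R/\Z$, denote the distance to $0$ in $\T$ by $\|\cdot\|$, and set
$$S_h(x,\alpha)=\frac1h\sum_{x\le n\le x+h}g(n)e(\alpha n).$$
The constant $C$ is always chosen last. By \eqref{range}, taking it large makes
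$H$ and $X$ large, and gives $H\ge C$ and $\log X\le H^{1/C}$.
\end{notation}

\section{Lifts}
\label{lifts}

In this section and the next, $P\ge2$ is an integer, $\cP$ is the set of primes
in $(P,2P]$, $\E_p$ is the average over $p\in\cP$, and $w$ is the reciprocal of
an integer larger than $64P^3$. The following lemma is a form of the contagion
lemmas of \cite{W1}.

\begin{lema}
\label{cycle}
Let $r\le4$ and let $\theta_1,\ldots,\theta_r\in\T$ have sum $0$. If
$\|p_i\theta_i\|\le w$ for distinct primes $p_1,\ldots,p_r\in\cP$, then
$\|\theta_i\|<w/P$ for all $i$.
\end{lema}

\begin{proof}
There are integers $n_i$ with $\|\theta_i-n_i/p_i\|<w/P$. Then
$\|\sum_i n_i/p_i\|<4w/P<(2P)^{-4}$, so $\sum_i n_i/p_i$ is an integer. As the
primes are distinct, every $n_i/p_i$ is an integer.
\end{proof}

\begin{defi}
A \emph{$w$-arc} is one of the sets $[iw,(i+1)w)\subseteq\T$ with $i\in\Z$. The
\emph{mass} of $u:\T\to[0,\infty)$ at scale $w$ is $[u]_w=\sum_J\sup_J u$, where
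$J$ runs over the $w$-arcs. A subset of $\T$ is \emph{thin} if it is a union of
at most $|\cP|^{1/3}$ of the $(w/P)$-arcs.
\end{defi}

Note that $\int_\T u\le w[u]_w$. For the next two lemmas, we are given for each
$p\in\cP$ a measurable function $u_p\ge0$ with $[u_p]_w\le M$, and we put
$$W(\gamma)=\E_p\,u_p(p\gamma).$$

\begin{lema}
\label{mass}
If $B$ is thin, then $[W\one_B]_{w/P}\le3M$.
\end{lema}

\begin{proof}
Let $\Gamma$ consist of one arbitrary point from each $(w/P)$-arc of $B$. Call
$p$ bad if multiplication by $p$ sends two points of $\Gamma$ at distance at
least $w/P$ into the same $w$-arc. By Lemma \ref{cycle} with $r=2$, a given pair
of points makes at most one prime bad, so there are at most $|\Gamma|^2$ bad
primes. Among any three points of $\Gamma$, two are at distance at least $w/P$.
Hence a prime that is not bad sends at most two points into each $w$-arc, and
$\sum_{\gamma\in\Gamma}u_p(p\gamma)\le2M$. For a bad prime this sum is at most
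$|\Gamma|M$. Averaging, we get
$\sum_{\gamma\in\Gamma}W(\gamma)\le2M+|\Gamma|^3M/|\cP|\le3M$.
\end{proof}

\begin{lema}
\label{capture}
There is a thin set $B$ such that
$$\int_{\T\setminus B}\frac1{|\cP|^2}\sum_{p\ne p'}u_p(p\gamma)u_{p'}(p'\gamma)\,d\gamma
\lesssim M^2|\cP|^{-1/12}\,\frac wP.$$
\end{lema}

\begin{proof}
We may assume $M=1$. A \emph{vertex} is a pair $v=(p,J)$, with $p\in\cP$ and $J$
a $w$-arc, and its weight is $|\cP|^{-1}\sup_Ju_p$. The vertices with a given
prime have total weight at most $1/|\cP|$. Tuples of vertices are given the
product weight. For $v=(p,J)$ and $v'=(p',J')$ with $p\ne p'$, the set
$$\Gamma(v,v')=\{\gamma\in\T:p\gamma\in J,\ p'\gamma\in J'\}$$
has diameter at most $w/P$, by Lemma \ref{cycle}. For a $(w/P)$-arc $I$, let
$\mu(I)$ be the total weight of the pairs for which $\Gamma(v,v')$ has a point
within $2w/P$ of $I$. Then $\sum_I\mu(I)\lesssim1$. We take $B$ to be the union
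of the $\lfloor|\cP|^{1/3}\rfloor$ arcs with the largest $\mu(I)$, so that
$\mu(I)\lesssim|\cP|^{-1/3}$ for all other arcs.

Say that $v$ and $v'$ are adjacent if $p\ne p'$ and $\Gamma(v,v')\not\subseteq B$,
and in that case fix a point $\gamma(v,v')\in\Gamma(v,v')\setminus B$. If
$\sigma$ is the total weight of the adjacent pairs, the integral in the
statement is $O(\sigma w/P)$. By two applications of Cauchy--Schwarz, the
four-cycles, meaning the tuples of vertices $v_i=(p_i,J_i)$, $i\in\Z/4\Z$, with
each $v_i$ adjacent to $v_{i+1}$, have total weight at least $\sigma^4$.

Those with $p_1=p_3$ or $p_2=p_4$ have weight at most $2/|\cP|$. For any other
four-cycle, put $\gamma_i=\gamma(v_i,v_{i+1})$. Both $p_i\gamma_{i-1}$ and
$p_i\gamma_i$ lie in $J_i$, so Lemma \ref{cycle} applies to
$\theta_i=\gamma_i-\gamma_{i-1}$ and gives $\|\gamma_3-\gamma_1\|<2w/P$. Thus,
once $(v_1,v_2)$ is fixed, the possible pairs $(v_3,v_4)$ have weight at most
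$\mu(I)$, where $I$ is the arc containing $\gamma_1\notin B$. It follows that
$\sigma^4\lesssim|\cP|^{-1/3}$.
\end{proof}

\section{Log-convexity}
\label{convex}

We work on $(0,\infty)\times\T$ with the measure $d\alpha\,dx/x$, to which all
norms and inner products refer. A \emph{step function} is a finite linear
combination of indicators of products of an interval and an arc. The operator
$U_p$ and its adjoint are given by
$$U_pf(x,\alpha)=f(x/p,p\alpha),\qquad
U_p^*f(x,\alpha)=\frac1p\sum_{p\beta=\alpha}f(px,\beta),$$
and we put $U=\E_pU_p$. If $p\ne p'$, multiplication by $p$ is a bijection from
the solutions of $p'\beta=\alpha$ to those of $p'\beta=p\alpha$. Therefore
$U_{p'}^*U_p=U_pU_{p'}^*$, and so
\begin{equation}
\label{commute}
\langle U_pf,U_{p'}f\rangle=\langle U_{p'}^*f,U_p^*f\rangle\qquad(p\ne p').
\end{equation}

\begin{prop}
\label{growth}
There is an absolute constant $C_0$ for which the following holds. Let
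$0<\lambda<1$ and let $f_0\ge0$ be a step function supported on
$[X,3X]\times\T$, with $[f_0(x,\cdot)]_w\le1$ for all $x$ and
\begin{equation}
\label{start}
\|f_0\|_2^2\ge\lambda w,\qquad\|U^*f_0\|_2^2\ge\frac\lambda P\|f_0\|_2^2.
\end{equation}
If $k\ge1$ satisfies $(C_0/\lambda)^{k+1}\le|\cP|^{1/12}$, then
$\max U^kf_0\ge(\lambda/C_0)^{k+1}$.
\end{prop}

\begin{proof}
Put $w_j=w/P^j$. We construct step functions $f_j$ with
$$0\le f_j\le U^jf_0,\qquad[f_j(x,\cdot)]_{w_j}\le3^j\quad\text{for all }x.$$
Given $f_j$ and $x$, apply Lemma \ref{capture} at scale $w_j$ to the functions
$u_p=f_j(x/p,\cdot)$, obtaining a thin set $B_x$, and define
$$f_{j+1}(x,\gamma)=Uf_j(x,\gamma)\one_{B_x}(\gamma).$$
This is a step function if we let $B_x$ depend only on $(u_p)_p$, and it obeys
the mass bound by Lemma \ref{mass}. Since $f_j$ vanishes unless
$XP^j\le x\le3X(2P)^j$, a range of $dx/x$-measure at most $j+2$, we have
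\begin{equation}
\label{L1}
\|f_j\|_1\le(j+2)3^jw_j.
\end{equation}

Let $j<k$. Expanding the square, dropping the diagonal terms and using Lemma
\ref{capture} for each $x$, we find that
$$\|f_{j+1}\|_2^2\ge\frac1{|\cP|^2}\sum_{p\ne p'}\langle U_pf_j,U_{p'}f_j\rangle
-O\big(k9^k|\cP|^{-1/12}w_{j+1}\big).$$
By \eqref{commute}, the main term equals
$\|U^*f_j\|_2^2-|\cP|^{-1}\E_p\|U_p^*f_j\|_2^2$. The solutions of
$p\beta=\alpha$ lie in different $w_j$-arcs, so $U_p^*f_j\le3^j/P$, and hence
$\|U_p^*f_j\|_2^2\le3^j\|f_j\|_1/P\lesssim k9^kw_{j+1}$. If $C_0$ is large
enough, it follows that
\begin{equation}
\label{up}
\|f_{j+1}\|_2^2\ge\|U^*f_j\|_2^2-\Delta w_{j+1},\qquad\Delta=(\lambda/2)^{k+1}/k.
\end{equation}
On the other hand, for $j\ge1$ the function $f_j$ is a restriction of
$Uf_{j-1}$, so
\begin{equation}
\label{down}
\|f_j\|_2^2=\langle f_j,Uf_{j-1}\rangle\le\|U^*f_j\|_2\|f_{j-1}\|_2.
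\end{equation}

In terms of $E_j=\|f_j\|_2^2/w_j$, the inequalities \eqref{start}, \eqref{up}
and \eqref{down} give
$$E_0\ge\lambda,\qquad\frac{E_1}{E_0}\ge\lambda-\frac\Delta{E_0},\qquad
\frac{E_{j+1}}{E_j}\ge\frac{E_j}{E_{j-1}}-\frac\Delta{E_j}\quad(1\le j<k).$$
By induction, $E_{j+1}/E_j\ge\lambda-(j+1)\lambda/(2k)\ge\lambda/2$ for $j<k$.
Indeed, the previous cases give $E_j\ge(\lambda/2)^{j+1}\ge(\lambda/2)^k$, and
then $\Delta/E_j\le\lambda/(2k)$. Thus $E_k\ge(\lambda/2)^{k+1}$, and by
\eqref{L1}
$$\max U^kf_0\ge\max f_k\ge\frac{\|f_k\|_2^2}{\|f_k\|_1}
\ge\frac{(\lambda/2)^{k+1}}{(k+2)3^k}\ge(\lambda/C_0)^{k+1}.\qedhere$$
\end{proof}

\section{A common frequency}
\label{global}

From now on $g$ is multiplicative with $|g|\le1$. For a finite set $\cQ$ of
primes with $L=\sum_{p\in\cQ}1/p\ge1$, we define an operator on arithmetic
functions by
$$R_{\cQ}f(n)=\frac1L\sum_{p\in\cQ,\ p\mid n}g(p)f(n/p).$$
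The following is the usual consequence of the Tur\'an--Kubilius inequality.

\begin{lema}
\label{TK}
If $I\subseteq(0,\infty)$ is an interval of length $|I|\ge(\max\cQ)^2$, then
$$\sum_{n\in I}|g(n)-R_{\cQ}g(n)|\lesssim|I|L^{-1/2}.$$
\end{lema}

\begin{proof}
Let $\omega(n)$ count the primes of $\cQ$ dividing $n$. Since
$g(p)g(n/p)=g(n)$ unless $p^2\mid n$, the sum is at most
$\sum_{n\in I}|1-\omega(n)/L|+O(|I|/L)$. Expanding the square gives
$\sum_{n\in I}(\omega(n)-L)^2\le|I|L+O(|\cQ|^2)\lesssim|I|L$, and we conclude by
Cauchy--Schwarz.
\end{proof}

We can now carry out the first of the two steps described in the introduction.

\begin{teo}
\label{structure}
Let $0<\eta,\delta<1$ and assume \eqref{range}, with $C$ large in terms of
$\eta$ and $\delta$. Let $\cJ\subseteq[X,2X]$ be a $2H$-separated set of at
least $\eta X/H$ points, and suppose each $x\in\cJ$ has a frequency
$\alpha_x\in\T$ with $|S_H(x,\alpha_x)|\ge\eta$. Then there are $T\in\R$ and
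coprime integers $b,q$ with
\begin{equation}
\label{sizes}
|T|\le X^2/H^{2-\delta},\qquad1\le q\le H^\delta,
\end{equation}
such that at least $X/H^{1+\delta}$ points $x\in\cJ$ satisfy
\begin{equation}
\label{arc}
\|\alpha_x-b/q-T/x\|\le H^{\delta-1}.
\end{equation}
\end{teo}

\begin{proof}
Let $\kappa>0$ be small in terms of $\eta$, and put $\eps=\delta/8$ and
$w=1/\lceil H/\kappa\rceil$. The \emph{box} of $x\in\cJ$ is the product of
$[x,x+\kappa H]$ and the $w$-arc containing $\alpha_x$. On a box $|S_H|$ varies
by $O(\kappa)$, so it is at least $\eta/2$. Let $f_0$ be the indicator of the
union of the boxes. Then $[f_0(x,\cdot)]_w\le1$ for all $x$, and
$\|f_0\|_1=\|f_0\|_2^2\sim_\eta w$.

We first find a scale $P$ at which \eqref{start} holds. By Mertens' theorem, if
$\eps'>0$ is small in terms of $\kappa$ and $\eps$, we can take $\cQ$ to be the
set of primes between two powers of $2$ in $[H^{\eps'},H^\eps]$, with
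$L\ge\kappa^{-2}$. By Lemma \ref{TK}, at every point $(x,\alpha)$ of a box,
$$\frac\eta2\le|S_H(x,\alpha)|\le\frac1L\sum_{p\in\cQ}\frac1p|S_{H/p}(x/p,p\alpha)|+O(\kappa).$$
Integrating against $f_0$ and splitting $\cQ$ dyadically, we find an integer
$P\in[H^{\eps'},H^\eps]$ such that, in the notation of Section \ref{lifts},
$$\E_p\iint f_0(x,\alpha)|S_{H/p}(x/p,p\alpha)|\,d\alpha\,\frac{dx}x\ge\frac\eta6\|f_0\|_1.$$
Let $f_{-1}(y,\beta)=\one_{[X/(2P),3X/P]}(y)\max_h|S_h(y,\beta)|$, where $h$
runs over the $O(1/\kappa)$ multiples of $\kappa H/P$ in $[H/(2P),2H/P]$. On the
boxes, $|S_{H/p}(x/p,p\alpha)|\le U_pf_{-1}(x,\alpha)+O(\kappa)$, so
$\langle f_0,Uf_{-1}\rangle\gtrsim_\eta w$. By Parseval's identity,
$\|f_{-1}\|_2^2\lesssim_\eta Pw$. Cauchy--Schwarz now gives
$\|U^*f_0\|_2^2\gtrsim_\eta w/P$, so \eqref{start} holds with some $\lambda$
depending only on $\eta$. Note also that $1/w\ge H>64P^3$.

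Let $k$ be the least integer with $P^k\ge XH^{2\eps-1}$, so that
$P^k\le XH^{3\eps-1}$ and $k\le\log X/(\eps'\log H)$. Put $\Lambda=(\log X)^k$.
The lower bound in \eqref{range} gives
$$\Lambda\le H^{1/(\eps'C^2)}\le P^{1/20}$$
for large $C$; this is the only place where its full strength is needed. Each of
$(C_0/\lambda)^{k+1}$, $k!$, $2^k$ and $(P/|\cP|)^k$ is at most $\Lambda$, and
$\Lambda\le|\cP|^{1/12}$. Proposition \ref{growth} therefore provides a point
$(z,\gamma)$ with
$$\E_{p_1}\cdots\E_{p_k}f_0\Big(\frac z{p_1\cdots p_k},\,p_1\cdots p_k\gamma\Big)\ge\Lambda^{-1}.$$
Let $\cM$ be the set of products $m=p_1\cdots p_k$ for which $(z/m,m\gamma)$
lies in a box. Then
$$|\cM|\ge\frac{|\cP|^k}{k!\,\Lambda}\ge\frac{P^k}{\Lambda^3}\ge XH^{\eps-1},
\qquad\max\cM\le(2P)^k\le XH^{4\eps-1}.$$
If $m,m'\in\cM$ lead to the same box, then, since $z/m'\ge X$,
\begin{equation}
\label{collision}
|m-m'|=\frac{mm'}z\Big|\frac zm-\frac z{m'}\Big|\le\frac{mH}X\le H^{4\eps},
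\qquad\|(m-m')\gamma\|\le\frac1H.
\end{equation}
There are at most $X/H<|\cM|$ boxes, so this does happen for some $m\ne m'$.
Hence $\gamma=b_0/q_0+\theta$ in $\T$, with integers $b_0$ and
$1\le q_0\le H^{4\eps}$ and a real number $|\theta|\le1/H$. We set $T=z\theta$.
As $z\le3X\max\cM$, we have $|T|\le3X^2H^{4\eps-2}$.

For any $m\in\cM$ we have $m\gamma=mb_0/q_0+T/(z/m)$. So if $m$ leads to the box
of $x$, then
$$\|\alpha_x-mb_0/q_0-T/x\|\le w+|T|H/X^2\le4H^{4\eps-1}.$$
By \eqref{collision}, at most $2H^{4\eps}$ elements of $\cM$ lead to any one
box, so this accounts for at least $\frac12XH^{-1-3\eps}$ points of $\cJ$. At
least $\frac12XH^{-1-7\eps}$ of them share the value of $mb_0/q_0\in\T$, which
we write in lowest terms as $b/q$. Since $\delta=8\eps$, the theorem follows.
\end{proof}

\section{Major arcs}
\label{major}

We shall use three classical facts. The first is the mean value theorem
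\cite{MV1},
\begin{equation}
\label{MVT}
\int_{-V}^V\Big|\sum_nc_nn^{-it}\Big|^2dt\lesssim\sum_n(V+n)|c_n|^2.
\end{equation}
The second is the existence of Selberg's sieve weights \cite[Section 3.2]{MV2}:
given $q\ge1$ and $z\ge2$, there are real numbers $\lambda_d$, supported on the
$d\le z$ coprime to $q$, with $\lambda_1=1$, $|\lambda_d|\le1$ and
\begin{equation}
\label{Selberg}
\sum_{d,d'}\frac{\lambda_d\lambda_{d'}}{[d,d']}\le\frac q{\varphi(q)\log z}.
\end{equation}
The third follows from van der Corput's derivative tests
\cite[Theorems 5.9, 5.11 and 5.13]{Ti}: for each $A>1$ there is $c'>0$ such that
\begin{equation}
\label{vdC}
\sum_{M<m\le M'}(m+u)^{-it}\lesssim_AM^{1-c'}
\end{equation}
whenever $1\le M\le M'\le2M$, $0\le u<1$ and $M^{1/A}\le|t|\le M^A$. (Use the
$j$th derivative, with $j\ge2$ minimal such that $|t|\le M^{j-1/2}$.)

The last two facts yield a Hal\'asz--Montgomery inequality for primes, of the
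kind introduced in \cite{MR}.

\begin{lema}
\label{primes}
For each $0<a<1/8$ there is $0<c\le a/10$ such that the following holds for
large $X$. Let $q\le X^c$, and for each character $\chi$ mod $q$ let
$\cE_\chi\subseteq[-2X,2X]$ be measurable, the measures of these sets adding up
to at most $X^c$. If $|u_p|\le1$, then
$$\sum_\chi\int_{\cE_\chi}\Big|\sum_{X^a<p\le X^{1/4}}\frac{u_p\chi(p)}{p^{1+it}}\Big|^2dt
\lesssim_a\frac1{\log X}.$$
\end{lema}

\begin{proof}
Let $I=(X^a,X^{1/4}]$. For a suitable $c$, all moduli $Q\le X^{a/2}$, all $r$
and all $|t|\le4X$, we have
\begin{equation}
\label{AP}
\sum_{n\in I,\ n\equiv r\ (Q)}n^{-1-it}=\frac1Q\int_Iy^{-1-it}dy+O_a(X^{-5c}).
\end{equation}
Indeed, if $|t|\le X^{a/2}$, comparing the sum with the integral gives an error
$O((1+|t|)X^{-a})$. For larger $|t|$ the integral is $O(1/|t|)$, and the sum is
bounded by a negative power of $X$ on writing $n=Q(m+u)$ and using \eqref{vdC}
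and partial summation on dyadic ranges of $m\gtrsim X^{a/2}$.

Take functions $h_\chi$ with $\sum_\chi\int_{\cE_\chi}|h_\chi|^2=1$, and put
$$Z_\chi(y)=\int_{\cE_\chi}h_\chi(t)y^{-it}dt,\qquad Z(n)=\sum_\chi\chi(n)Z_\chi(n).$$
By duality and Cauchy--Schwarz, and since $\sum_{p\in I}1/p\lesssim_a1$, it is
enough to show that $\sum_{p\in I}|Z(p)|^2/p\lesssim_a1/\log X$. Let
$d\le X^{2c}$ be coprime to $q$. We expand the square and use \eqref{AP} with
$Q=dq$, the orthogonality of characters and the bound
$(\sum_\chi\int_{\cE_\chi}|h_\chi|)^2\le X^c$, to get
$$\sum_{n\in I,\ d\mid n}\frac{|Z(n)|^2}n
=\frac{\varphi(q)}{dq}\sum_\chi\int_I|Z_\chi(y)|^2\frac{dy}y+O_a(X^{-3c}).$$
By Plancherel's theorem, the sum over $\chi$ is at most $2\pi$. Using
\eqref{Selberg} with $z=X^c$, we conclude that
$$\sum_{p\in I}\frac{|Z(p)|^2}p
\le\sum_{n\in I}\Big(\sum_{d\mid n}\lambda_d\Big)^2\frac{|Z(n)|^2}n
\le\frac{2\pi}{c\log X}+O_a(X^{-c}).\qedhere$$
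\end{proof}

We now replace $g$ by a function that factorises. Fix a small $a>0$, let $c$ be
as in Lemma \ref{primes}, and set $\delta=\min(\rho,ac/12)$. Let $\cQ_0$ and
$\cQ_1$ be the sets of primes in $(H^a,H^{1/4}]$ and $(X^a,X^{1/4}]$. Write
$R_i=R_{\cQ_i}$ and $L_i=\sum_{p\in\cQ_i}1/p=\log(1/a)+O(1)$. Fix a smooth
$\psi:\R\to[0,1]$, supported on $[-\frac12,\frac12]$ and equal to $1$ on
$[-\frac14,\frac14]$, and define
$$G_1(n)=\psi\Big(\frac{\log(n/X)}{\log H}\Big)R_1^2g(n),\qquad G=R_0G_1.$$
Then $G_1$ is supported on $[XH^{-1/2},XH^{1/2}]$, and we have
$|G_1|\lesssim_a1$ and $|G|\lesssim_a\log X$. On $[X,3X]$ we have $G=R_0R_1^2g$,
and so
$$g-G=(g-R_0g)+R_0(g-R_1g)+R_0R_1(g-R_1g).$$
Since $\sum_{n\le Y}|R_if(n)|\le L_i^{-1}\sum_{p\in\cQ_i}\sum_{m\le Y/p}|f(m)|$,
Lemma \ref{TK} applied to intervals $(0,Y]$ with $Y\ge X^{1/2}$ gives, with an
absolute constant,
\begin{equation}
\label{approx}
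\sum_{X\le n\le3X}|g(n)-G(n)|\lesssim X(\log(1/a))^{-1/2}.
\end{equation}
In the rest of the article, implicit constants may depend on $a$.

\begin{prop}
\label{split}
Assume \eqref{range}, with $C$ large in terms of $a$ and $\rho$, and suppose
that $\Di(g;CX^2/H^{2-\rho},C)>C$. Let $T$ and the coprime integers $b,q$
satisfy \eqref{sizes}, and put $N=X/H^{1-2\delta}$ and
$$\Phi(y)=N\sum_{y<n\le ye^{1/N}}G(n)e(bn/q)n^{2\pi iT-1}.$$
Then $\Phi=\Phi_1+\Phi_2$, where $|\Phi_1|\lesssim C^{-1/3}$ and
$\int_0^\infty|\Phi_2(y)|^2\,dy/y\lesssim H^{-2\delta}\log X$.
\end{prop}

\begin{proof}
For $\chi$ mod $q$, let
$\tau_\chi(n)=\varphi(q)^{-1}\sum_{r\bmod q}\overline{\chi}(r)e(rn/q)$. Then
$|\tau_\chi|\le1$, and
$$e(bn/q)=\sum_\chi\chi(b)\tau_\chi(n),\qquad
\frac1q\sum_{n\bmod q}|\tau_\chi(n)|^2=\frac1{\varphi(q)}.$$
Also, $\tau_\chi(mn)=\chi(m)\tau_\chi(n)$ whenever $(m,q)=1$, which is the case
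for every prime $m$ in $\cQ_0\cup\cQ_1$. Writing $s=1+it-2\pi iT$, we set
$$A_i(\chi,t)=\frac1{L_i}\sum_{p\in\cQ_i}\frac{g(p)\chi(p)}{p^s},\qquad
D(\chi,t)=\sum_n\frac{G_1(n)\tau_\chi(n)}{n^s},$$
so that $|A_i|\le1$. With $K(t)=N\int_0^{1/N}e^{itu}du$, which satisfies
$|K(t)|\le\min(1,2N/|t|)$, we then have
$$\int_0^\infty\Phi(y)y^{-it}\frac{dy}y=K(t)\sum_\chi\chi(b)A_0(\chi,t)D(\chi,t).$$
Let $\cE_\chi=\{t\in[-X,X]:|A_0(\chi,t)|\ge H^{-2\delta}\}$, and define
$$\Phi_1(y)=\frac1{2\pi}\sum_\chi\chi(b)\int_{\cE_\chi}K(t)A_0(\chi,t)D(\chi,t)y^{it}dt,
\qquad\Phi_2=\Phi-\Phi_1.$$

\emph{The bound for $\Phi_2$.} By \eqref{MVT},
$\int_{-V}^V|D|^2\lesssim VH^{1/2}/X+\log X$. Summing dyadically, we get
$\int_\R|KD|^2\lesssim\log X$ and $\int_{|t|>X}|KD|^2\lesssim H^{-1}$. By
Plancherel's theorem and the definition of $\cE_\chi$,
$$\int_0^\infty|\Phi_2(y)|^2\frac{dy}y\lesssim q^2\big(H^{-4\delta}\log X+H^{-1}\big)
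\lesssim H^{-2\delta}\log X.$$

\emph{The size of $\cE_\chi$.} Let $\ell=\lceil\log X/(a\log H)\rceil$, so that
$\ell\le\log X\le H^\delta$. We have $A_0^\ell=\sum_{n>X}c_nn^{-it}$ with
$|c_n|\le\ell!/n$ and $\sum_n|c_n|\le1$. Hence \eqref{MVT} gives
$\int_{-X}^X|A_0|^{2\ell}\lesssim\ell!$, and $\cE_\chi$ has measure
$\lesssim\ell!\,H^{4\delta\ell}\le H^{5\delta\ell}\le X^{10\delta/a}$. By the
choice of $\delta$, these measures add up to at most $X^c$.

\emph{An Euler product.} Let $F(\chi,t)=\sum_mg(m)\tau_\chi(m)m^{-s}$, summed
over the $m$ with no prime factor above $X^2$. The series converges absolutely,
and $|F|\lesssim\log X$. We claim that
\begin{equation}
\label{Euler}
|F(\chi,t)|\lesssim C^{-1/3}\log X\qquad(|t|\le2X).
\end{equation}
Factor $m=m_1m_2$, where all primes of $m_1$ divide $q$ and $(m_2,q)=1$. Then
$F$ is the product of $\sum_{m_1}g(m_1)\tau_\chi(m_1)m_1^{-s}$ and an Euler
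product. The integers $n$ of the form $m_1m_2$ with $m_1$ given have density
$\varphi(q)/(qm_1)$, and they all satisfy $|\tau_\chi(n)|=|\tau_\chi(m_1)|$.
Thus
$$\sum_{m_1}\frac{|\tau_\chi(m_1)|}{m_1}
\le\frac q{\varphi(q)}\cdot\frac1q\sum_{n\bmod q}|\tau_\chi(n)|
\le\frac q{\varphi(q)^{3/2}}\lesssim q^{-1/3},$$
and by Mertens' theorem
$$|F(\chi,t)|\lesssim q^{-1/3}\log X\,
\exp\Big(-\sum_{p\le X^2}\frac{1-\operatorname{Re}(g(p)\chi(p)p^{i(2\pi T-t)})}p\Big).$$
This proves \eqref{Euler} if $q>C$. If $q\le C$, the last sum exceeds $C^2$ by
hypothesis, because $X\le X^2/H^2$ and hence
$|2\pi T-t|\le CX^2/H^{2-\rho}\le X^2$. So \eqref{Euler} holds in this case too.

\emph{The bound for $\Phi_1$.} For $n\le X^2$, the coefficient of $n^{-s}$ in
$A_1^2F$ is $R_1^2g(n)\tau_\chi(n)$. Writing
$\psi(u)=\int_\R\widehat\psi(v)e^{iuv}dv$ in the definition of $G_1$, we deduce
that
$$|\Phi_1(y)|\le\sum_\chi\int_{\cE_\chi}|D(\chi,t)|\,dt
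\le\int_\R|\widehat\psi(v)|\sum_\chi\int_{\cE_\chi-v/\log H}|A_1(\chi,t)|^2|F(\chi,t)|\,dt\,dv.$$
For $|v|\le X$, the sum over $\chi$ is $O(C^{-1/3})$ by \eqref{Euler} and Lemma
\ref{primes}. For $|v|>X$ it is trivially $O(X^c\log X)$. As
$|\widehat\psi(v)|\lesssim(1+v^2)^{-1}$ and $X\ge C$, the total is
$O(C^{-1/3})$.
\end{proof}

\section{Conclusion of the proof}
\label{end}

We now prove Theorem \ref{main}, where we may assume $\eta<1$. Choose $a$, in
terms of $\eta$, so that the left side of \eqref{approx} is at most
$\eta^2X/100$. This determines $\delta$. Let $C$ be large, and suppose that
\eqref{hyp} holds but $\Di(g;CX^2/H^{2-\rho},C)>C$.

Since $|S_H|\le2$, the $x\in[X,2X]$ for which some $\alpha_x$ satisfies
$|S_H(x,\alpha_x)|>\eta/2$ form a set of measure at least $\eta X/4$. Those with
$\sum_{x\le n\le x+H}|g(n)-G(n)|>\eta H/4$ have measure at most $\eta X/25$. We
discard the latter and let $\cJ$ be a maximal $2H$-separated subset of what
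remains. Then $|\cJ|\ge\eta X/(20H)$, and
\begin{equation}
\label{Glarge}
\Big|\sum_{x\le n\le x+H}G(n)e(\alpha_xn)\Big|\ge\frac{\eta H}4\qquad(x\in\cJ).
\end{equation}
Theorem \ref{structure}, applied with $\eta/20$, gives $T$ and $b/q$ such that
\eqref{arc} holds for at least $X/H^{1+\delta}$ points $x\in\cJ$. Let $N$ and
$\Phi=\Phi_1+\Phi_2$ be as in Proposition \ref{split}.

Fix one of these points and write $\alpha_x=b/q+\beta$, with $\beta$ real and
$|\beta-T/x|\le H^{\delta-1}$. The function $\Theta(y)=e(\beta y-T\log y)$
satisfies
$$e(\alpha_xn)=e(bn/q)n^{2\pi iT}\Theta(n),\qquad
|\Theta'(y)|\lesssim H^{\delta-1}\quad(x\le y\le x+H).$$
An integer $n$ appears in $\Phi(y)$ when $y\in[ne^{-1/N},n)$, an interval of
length $(n/N)(1+O(1/N))\lesssim H^{1-2\delta}$. If this interval lies inside
$[x,x+H]$, the integral of $(N/n)\Theta(y)$ over it is
$\Theta(n)+O(H^{-\delta})$. Only $O(H^{1-2\delta})$ integers are affected by the
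endpoints of $[x,x+H]$, so
$$\int_x^{x+H}\Phi(y)\Theta(y)\,dy
=\sum_{x\le n\le x+H}G(n)e(\alpha_xn)+O(H^{1-\delta}\log X).$$
By \eqref{Glarge} and the bound for $\Phi_1$, it follows for large $C$ that
$\int_x^{x+H}|\Phi_2|\ge\eta H/5$, and hence that
$\int_x^{x+H}|\Phi_2|^2\ge\eta^2H/25$. Summing over these disjoint subintervals
of $[X,3X]$, we arrive at
$$\frac{\eta^2}{75}H^{-\delta}\le\int_0^\infty|\Phi_2(y)|^2\frac{dy}y
\lesssim H^{-2\delta}\log X.$$
Since $\log X\le H^{1/C}$, this is impossible for large $C$, and Theorem
\ref{main} is proved. \qed

\end{document}
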